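\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\renewcommand{\L}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jor}{Jor}
\DeclareMathOperator{\hull}{hull}
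\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[A criterion for the continuity of limit cones]{Virtual deformations of discrete subgroups:\\ A criterion for the continuity of limit cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Oh showed that the limit cone is continuous at every $\theta$-Anosov, $\theta$-convex subgroup with reductive Zariski closure in a semisimple group $G$. We prove that this continuity is uniform over all subgroups of finite index, and that in this form it has a converse. For free groups and Zariski dense surface groups, it forces both the Anosov property and the convexity, unless the cone is the whole Weyl chamber. For these groups we also compute the largest possible limit of limit cones. For deformations in the usual sense, we determine all pairs $(G,\theta)$ such that the limit cone is continuous at every Zariski dense $\theta$-Anosov subgroup.
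\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is the identity component of a semisimple real algebraic group. Fix a Cartan subspace $\fa$ of its Lie algebra $\fg$ and a closed Weyl chamber $\fa^+$, with set of simple roots $\Pi$ and opposition involution $\ii$. Write $\mu,\la:G\to\fa^+$ for the Cartan and Jordan projections. The limit cone of a subgroup or subsemigroup $\Ga$ of $G$, due to Benoist \cite{Be}, is
$$\L_\Ga=\{\lim t_n\mu(\ga_n): t_n\to0^+,\ \ga_n\in\Ga\}.$$
It contains the closed cone $\L_\Ga^{\Jor}=\overline{\R_+\la(\Ga)}$. For a representation $\sigma$, we write $\L_\sigma$ for the limit cone of its image. Convergence of cones means Hausdorff convergence of their intersections with the unit sphere.

Let $\Ga<G$ be infinite and finitely generated, with word length $|\cdot|$. Let $\theta_\Ga$ be the set of $\alpha\in\Pi$ for which there is $C>1$ with
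$$\alpha(\mu(\ga))\ge C^{-1}|\ga|-C\quad\text{for all }\ga\in\Ga .$$
The group $\Ga$ is \emph{$\theta$-Anosov} if $\emptyset\ne\theta\subset\theta_\Ga$. Since $\ii(\theta_\Ga)=\theta_\Ga$, we only consider subsets $\theta\subset\Pi$ with $\ii(\theta)=\theta$. Let $\W_\theta$ be the group generated by the reflections in the walls $\ker\alpha$, $\alpha\in\Pi-\theta$. A cone $\C\subset\fa^+$ is \emph{$\theta$-convex} if $\W_\theta\C$ is convex, and $\Ga$ is $\theta$-convex if $\L_\Ga$ is.

Dey and Oh \cite[Theorem 1.1]{DO} proved that $\sigma\mapsto\L_\sigma$ is continuous at the inclusion $\id_\Ga\in\Hom(\Ga,G)$ when $\Ga$ is $\theta$-Anosov, $\theta$-convex and has reductive Zariski closure. Special cases go back to Kassel \cite{Ka}, Sambarino \cite{Sa} and Breuillard--Sert \cite{BS}. Our aim is to turn this sufficient condition into a necessary and sufficient one.

\subsection*{A criterion for continuity}
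The hypotheses of Dey and Oh do not change when $\Ga$ is replaced by a subgroup of finite index, but the space of deformations does. We therefore deform all such subgroups at once. Let $d$ be a left-invariant Riemannian distance on $G$.

\begin{Def}\label{virtual}
A \emph{virtual deformation} of $\Ga$ is a homomorphism from a finite-index subgroup of $\Ga$ to $G$. Virtual deformations $\sigma_n:\Ga_n\to G$ \emph{converge} to $\rho\in\Hom(\Ga,G)$ if there are maps $f_n:\Ga\to G$ with $f_n(\ga x)=\sigma_n(\ga)f_n(x)$ for all $\ga\in\Ga_n$ and $x\in\Ga$, such that
$$\lim_{n\to\infty}\ \sup_{x\in\Ga}\ d\bigl(f_n(x)^{-1}f_n(xt),\rho(t)\bigr)=0\quad\text{for every }t\in\Ga .$$
\end{Def}

It suffices to check this for $t$ in a finite generating set. Geometrically, the flat bundle defined by $\rho$ is lifted to a finite cover, of any degree, and is perturbed there by a uniformly small amount. Convergence in $\Hom(\Ga,G)$ is the case $\Ga_n=\Ga$, $f_n=\sigma_n$. The definition is modeled on the commensurability Teichm\"uller space of \cite{BNS}.

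The converse will be proved under the following assumption.
\begin{itemize}
\item[$(*)$] $\Ga$ is virtually a non-abelian free group, or $\Ga$ is Zariski dense in $G$ and is virtually the fundamental group of a closed hyperbolic surface.
\end{itemize}

\begin{theorem}\label{main}
Let $\Ga<G$ be an infinite, finitely generated discrete subgroup with reductive Zariski closure. Consider the following conditions:
\begin{itemize}
\item[(a)] $\Ga$ is $\theta$-Anosov and $\theta$-convex for some $\theta$, or $\L_\Ga=\fa^+$;
\item[(b)] $\L_{\sigma_n}\to\L_\Ga$ for every sequence of virtual deformations $\sigma_n\to\id_\Ga$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}. If $\Ga$ satisfies $(*)$, then {\rm(a)} and {\rm(b)} are equivalent.
\end{theorem}

The first assertion contains the continuity theorem of Dey and Oh. The second derives both the Anosov property and the convexity from continuity. To our knowledge, only examples of discontinuity were known in this direction (\cite[\S10.6]{GK}, \cite{DO}, \cite{DGK}).

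Three features of the statement cannot be removed.
\begin{itemize}
\item The converse is false for deformations within $\Hom(\Ga,G)$. It fails on an open set of representations of a free group (Proposition \ref{robust}).
\item Without a reductive Zariski closure, (a) does not imply continuity, even within $\Hom(\Ga,G)$ (Proposition \ref{nonred}).
\item Some flexibility assumption such as $(*)$ is needed. By superrigidity and Proposition \ref{lower}, the group $\SL(3,\Z)<\SL(4,\R)$ satisfies (b), but it does not satisfy (a).
\end{itemize}

\subsection*{Convex hulls vary continuously}
Theorem \ref{main} follows from two results which need neither convexity nor reductivity. For a cone $\C\subset\fa^+$, set
$$\hull_\theta\C=\fa^+\cap\conv(\W_\theta\C).$$

\begin{theorem}\label{hullthm}
Let $\Ga<G$ be any $\theta$-Anosov subgroup, and let $\sigma_n\to\id_\Ga$ be virtual deformations. Then
$$\hull_\theta\L_{\sigma_n}\longrightarrow\hull_\theta\L_\Ga=\hull_\theta\L_\Ga^{\Jor},$$
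and every accumulation point $\L$ of the sequence $\L_{\sigma_n}$ satisfies
$$\L_\Ga^{\Jor}\subset\L\subset\hull_\theta\L_\Ga .$$
In particular, $\L_{\sigma_n}\to\L_\Ga$ whenever $\L_\Ga^{\Jor}$ is $\theta$-convex.
\end{theorem}

Within $\Hom(\Ga,G)$, the upper bound is essentially \cite[Proposition 5.5]{DO}. The next theorem, which is the main new ingredient, says that this bound is attained. Put $\hL_\Ga=\hull_{\theta_\Ga}\L_\Ga$ if $\theta_\Ga\neq\emptyset$, and $\hL_\Ga=\fa^+$ otherwise.

\begin{theorem}\label{attain}
Let $\Ga<G$ be a finitely generated discrete subgroup satisfying $(*)$. Then there are virtual deformations $\sigma_n\to\id_\Ga$ such that
$$\L_{\sigma_n}\longrightarrow\hL_\Ga .$$
Given $v\in\hL_\Ga$, they can be chosen so that $v\in\L_{\sigma_n}$ for all $n$.
\end{theorem}

Thus $\hL_\Ga$ is exactly the largest limit of limit cones.

These statements have precedents for linear cocycles. The hull corresponds to the Morse spectrum (\cite{SS}, \cite{Bo}). That Lyapunov exponents can be mixed in the absence of domination is the principle behind the perturbation theorems of Bochi--Bonatti \cite{BB} and Bochi--Morris \cite{BM}. Here the perturbations must take values in $G$ and must come from homomorphisms. We first collect perturbed holonomies of closed curves in an open subsemigroup of $G$, and show that its limit cone contains $\hL_\Ga$. We then realize any finite set of these holonomies by bending in a finite cover.

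\subsection*{Discontinuity occurs in every group of rank at least three}
Our methods also apply to the usual representation variety.

\begin{theorem}\label{class}
For a non-empty subset $\theta=\ii(\theta)$ of $\Pi$, the following are equivalent:
\begin{enumerate}
\item for every Zariski dense $\theta$-Anosov subgroup $\Ga<G$, the map $\sigma\mapsto\L_\sigma$ is continuous at $\id_\Ga\in\Hom(\Ga,G)$;
\item $\theta=\Pi$ or $\rank_\R G\le2$.
\end{enumerate}
\end{theorem}

That (2) implies (1) is contained in \cite[Corollary 1.2]{DO}. The discontinuous example of \cite{DO}, in $\SL(4,\R)$, is not Zariski dense. Danciger, Gu\'eritaud and Kassel \cite{DGK} gave a Zariski dense Anosov example in $\operatorname{PSL}(2,\R)^3$, with a cusp in one factor. Our construction adapts their use of a cusp to an arbitrary root of an arbitrary group, including the simple groups.

\subsection*{When is sharpness stable?}
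A discrete subgroup $\Ga$ is \emph{sharp} for $G/H$, where $H<G$ is closed, if $\L_\Ga\cap\L_H=\{0\}$. Sufficient conditions for sharpness to persist under deformation appear in \cite{KT} and \cite[Corollary 1.3]{DO}. We obtain an exact one.

\begin{cor}\label{sharp}
Let $\Ga$ be as in Theorem \ref{attain}, and let $H<G$ be closed and non-compact. The following are equivalent:
\begin{enumerate}
\item for all virtual deformations $\sigma_n\to\id_\Ga$, the image of $\sigma_n$ is discrete and sharp for $G/H$ when $n$ is large;
\item $\Ga$ is Anosov and $\hL_\Ga\cap\L_H=\{0\}$.
\end{enumerate}
\end{cor}

\section{Cartan projections and convex hulls}

Let $K<G$ be the maximal compact subgroup defining $\mu$. We take $d$ to be right $K$-invariant and to induce the norm $\|\cdot\|$ on $\fa$. For $g,x,y\in G$,
\begin{equation}\label{lip}
\|\mu(xgy)-\mu(g)\|\le\|\mu(x)\|+\|\mu(y)\|,\qquad\la(g)=\lim_{n\to\infty}\mu(g^n)/n .
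\end{equation}
An element $g$ is \emph{loxodromic} if $\la(g)\in\inte\fa^+$.

Let $\alpha^\vee\in\fa$ be the coroot of $\alpha\in\Pi$. We use the Tits representations $\tau_\alpha$ of $G$ on Euclidean spaces (see \cite{Be} or \cite[\S3]{GGKW}). The highest weight $\omega_\alpha$ of $\tau_\alpha$ has multiplicity one, is positive on $\alpha^\vee$, and vanishes on the other simple coroots. The norm of $\tau_\alpha(g)$ is $e^{\omega_\alpha(\mu(g))}$, its spectral radius is $e^{\omega_\alpha(\la(g))}$, and the ratio of its two largest singular values is $e^{\alpha(\mu(g))}$.

\begin{theorem}[\cite{Be}, \cite{AMS}]\label{benoist}
Let $S\subset G$ be a Zariski dense subsemigroup. Then $\L_S$ is convex with non-empty interior. There are a finite set $F\subset S$ and $C>0$ such that each $g\in S$ admits $f\in F$ with $gf$ loxodromic and $\|\la(gf)-\mu(g)\|\le C$.
\end{theorem}

We also recall that $\L_\Ga=\L_\Ga^{\Jor}$ for a discrete subgroup $\Ga$ with reductive Zariski closure \cite[Theorem 2.3]{DO}.

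\subsection*{Products}
The next lemma is a weak form of the avalanche principle (\cite{GS}, \cite{DK}); see also the estimates for Schottky groups in \cite{Be}.

\begin{lemma}\label{aval}
For every $D\ge0$ there are $R,C>0$ with the following property. Let $\alpha\in\Pi$ and $g_1,\dots,g_k\in G$ satisfy, for all $j$,
$$\alpha(\mu(g_j))\ge R,\qquad\omega_\alpha\bigl(\mu(g_j)+\mu(g_{j+1})-\mu(g_jg_{j+1})\bigr)\le D.$$
If $g=g_1\cdots g_k$ is split into consecutive subproducts as $g=h_1\cdots h_r$, then
$$0\le\omega_\alpha\bigl(\mu(h_1)+\dots+\mu(h_r)-\mu(g)\bigr)\le Cr.$$
\end{lemma}

\begin{proof}
The first inequality is submultiplicativity of the norm and needs no hypothesis. For the second, replace $g_j$ by $\tau_\alpha(g_j)/\|\tau_\alpha(g_j)\|$. This operator is within $e^{-R}$ of $x\mapsto\langle x,v_j\rangle u_j$ for some unit vectors $u_j,v_j$. Put $\kappa=e^{-D}/4$ and
$$\K_j(t)=\{x\neq0:|\langle x,v_j\rangle|\ge t\|x\|\}.$$
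If $R$ is large, then $|\langle u_{j+1},v_j\rangle|\ge3\kappa$, and for $x\in\K_j(\kappa)$ the vector $g_jx/\|g_jx\|$ is within $\kappa$ of $\pm u_j$. In particular $g_j\K_j(\kappa)\subset\K_{j-1}(2\kappa)$.

Let $h=g_i\cdots g_j$ and $\psi(x)=\langle hx,u_i\rangle$. By the above, $|\psi(x)|\ge\|hx\|/2>0$ on $\K_j(\kappa)$. Let $x\in\K_j(2\kappa)$ be a unit vector. The ball of radius $\kappa/2$ about $x$ lies in $\K_j(\kappa)$. The linear form $\psi$ has no zero on this ball, so $|\psi|\le2|\psi(x)|$ there. Hence $\|h(x\pm y)\|\le4\|hx\|$ for $\|y\|\le\kappa/2$, which gives $\|hx\|\ge\kappa\|h\|/8$. Applying this to $h_r,\dots,h_1$ in turn, starting from $v_k$, we get $\|h_1\cdots h_r\|\ge(\kappa/8)^r\prod\|h_i\|$.
\end{proof}

\subsection*{Convex hulls}
Let $\pi_\alpha(v)=v-\frac12\alpha(v)\alpha^\vee$ be the orthogonal projection to $\ker\alpha$. It maps $\fa^+$ into itself. For $\theta\subset\Pi$, possibly empty, we call a closed convex cone $\D\subset\fa^+$ \emph{$\theta$-stable} if $\pi_\alpha\D\subset\D$ for all $\alpha\in\Pi-\theta$. Set
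$$Q_\theta=\sum_{\alpha\notin\theta}\R_{\ge0}\,\alpha^\vee=\{v:\omega_\alpha(v)=0\text{ for }\alpha\in\theta,\ \omega_\alpha(v)\ge0\text{ for }\alpha\notin\theta\}.$$
The linear form $\phi_\theta=\sum_{\alpha\in\theta}\omega_\alpha$ is $\W_\theta$-invariant and vanishes on $Q_\theta$.

\begin{lemma}\label{stable}
If $\D$ is $\theta$-stable, then $\fa^+\cap(\D-Q_\theta)=\D$. In particular, the only $\emptyset$-stable cone with non-empty interior is $\fa^+$.
\end{lemma}

\begin{proof}
Let $u\in\fa^+\cap(\D-Q_\theta)$. Among all $q=\sum c_\alpha\alpha^\vee\in Q_\theta$ with $v=u+q\in\D$, choose one minimizing $\sum c_\alpha$. Suppose $q\ne0$. Since $\sum c_\alpha\langle\alpha^\vee,q\rangle=\|q\|^2>0$, some $\alpha\notin\theta$ has $c_\alpha>0$ and $\alpha(q)>0$. Then $\alpha(v)>0$, so $v-t\alpha^\vee\in[v,\pi_\alpha v]\subset\D$ for small $t>0$. This contradicts minimality, so $u\in\D$.

For the last claim, take $v\in\D\cap\inte\fa^+$. For every $u\in\fa^+$ we have $tv-u\in Q_\emptyset$ when $t$ is large.
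\end{proof}

\begin{lemma}\label{hull}
Let $\C\subset\fa^+$ be a closed cone with $\phi_\theta>0$ on $\C-\{0\}$. Then $\conv\C-Q_\theta$ is closed,
$$\hull_\theta\C=\fa^+\cap(\conv\C-Q_\theta),$$
and this is the smallest $\theta$-stable cone containing $\C$. It equals $\C$ if and only if $\C$ is $\theta$-convex.
\end{lemma}

\begin{proof}
Both $\conv\C$ and $\conv(\W_\theta\C)$ are cones over compact subsets of $\{\phi_\theta=1\}$, so they are closed. If $v_n-q_n$ converges, with $v_n\in\conv\C$ and $q_n\in Q_\theta$, then $\phi_\theta(v_n)$ is bounded, and hence so is $v_n$. Thus $\conv\C-Q_\theta$ is closed.

The cone $\hull_\theta\C$ is $\theta$-stable, because $\pi_\alpha v$ is the midpoint of $v$ and its reflection. It lies in $\conv\C-Q_\theta$, because $v-wv\in Q_\theta$ for $v\in\fa^+$ and $w\in\W_\theta$. By Lemma \ref{stable}, every $\theta$-stable cone containing $\C$ contains $\fa^+\cap(\conv\C-Q_\theta)$. This proves the two descriptions.

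Finally, $\W_\theta\fa^+$ is convex, so $\conv(\W_\theta\C)=\W_\theta\hull_\theta\C$. As each $\W_\theta$-orbit meets $\fa^+$ at most once, the last claim follows.
\end{proof}

\section{Continuity of convex hulls}

In this section we prove Theorem \ref{hullthm}. We treat the two semicontinuity statements separately.

\begin{prop}[Lower semicontinuity]\label{lower}
Let $\Ga<G$ be finitely generated and let $\sigma_n\to\id_\Ga$ be virtual deformations. Then every vector of $\L_\Ga^{\Jor}$ is a limit of vectors $v_n\in\L_{\sigma_n}$.
\end{prop}

\begin{proof}
Fix $\ga\in\Ga$ and $\eta>0$. We claim that $\ga$ has a neighborhood $\mathcal U$ in $G$ such that
$$|\omega_\alpha(\la(h)-q\la(\ga))|\le q\eta\quad\text{for all }\alpha\in\Pi,\ q\ge1,\ h\in\mathcal U^q.$$
Let $r$ be the spectral radius of $\tau_\alpha(\ga)$. Let $V_1$ be the sum of its generalized eigenspaces for eigenvalues of modulus $r$, and $V_2$ the sum of the others. Choose norms such that $\tau_\alpha(\ga)$ multiplies lengths in $V_1$ by factors in a compact interval $I\subset(re^{-\eta},re^{\eta})$, and in $V_2$ by factors smaller than $\min I$. Give $V_1\oplus V_2$ the maximum norm. Every nearby operator has norm at most $re^\eta$, preserves the cone $\{\|x_2\|\le\|x_1\|\}$, and multiplies lengths in this cone by at least $re^{-\eta}$. The claim follows.

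Choose $q_n\ge1$ with $\ga^{q_n}\in\Ga_n$. Then $\sigma_n(\ga^{q_n})$ is conjugate to the product of the elements $f_n(\ga^j)^{-1}f_n(\ga^{j+1})$, $0\le j<q_n$. These all lie in $\mathcal U$ when $n$ is large. Hence $\la(\sigma_n(\ga^{q_n}))/q_n\to\la(\ga)$.
\end{proof}

A representation $\rho$ is called $\theta$-Anosov if the inequality defining $\theta_\Ga$ holds for $\mu(\rho(\ga))$ and all $\alpha\in\theta$. In that case $\phi_\theta>0$ on $\L_\rho-\{0\}$.

\begin{prop}[Upper semicontinuity]\label{upper}
Let $\rho:\Ga\to G$ be $\theta$-Anosov and let $\sigma_n\to\rho$ be virtual deformations. For large $n$, the image of $\sigma_n$ is discrete and $\phi_\theta>0$ on $\L_{\sigma_n}-\{0\}$. Every accumulation point of $\hull_\theta\L_{\sigma_n}$ is contained in $\hull_\theta\L_\rho$.
\end{prop}

\begin{proof}
Let $\alpha\in\theta$, and let $\ga,\ga'$ be sufficiently long with $|\ga\ga'|=|\ga|+|\ga'|$. By \cite[Lemma 2.5]{BPS}, the angle between the longest axis of the image of the unit ball under $\tau_\alpha\rho(\ga')$ and the least expanded hyperplane of $\tau_\alpha\rho(\ga)$ has a uniform positive lower bound. Hence, for some constant $D$,
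\begin{equation}\label{add}
\omega_\alpha\bigl(\mu(\rho(\ga))+\mu(\rho(\ga'))-\mu(\rho(\ga\ga'))\bigr)\le D.
\end{equation}
Put $\K=\conv\L_\rho-Q_\theta$ and $\eta_N=\frac1N\max_{|\ga|=N}\dist(\mu(\rho(\ga)),\L_\rho)$. By the definition of the limit cone, $\eta_N\to0$. Below, $c,C>0$ do not depend on $N$, $n$ or $\ga$.

Fix a large integer $N$. For all large $n$,
\begin{equation}\label{close}
\|\mu(f_n(x)^{-1}f_n(xt))-\mu(\rho(t))\|\le1\quad\text{for all }x\in\Ga,\ |t|\le2N.
\end{equation}
Let $\ga\in\Ga_n$. Cut a geodesic word for $\ga$ as $\ga_1\cdots\ga_k\ga'$ with $|\ga_j|=N$ and $|\ga'|<N$. Set
$$g_j=f_n(\ga_1\cdots\ga_{j-1})^{-1}f_n(\ga_1\cdots\ga_j),\qquad g=g_1\cdots g_k .$$
By \eqref{lip} and \eqref{close}, the difference $\mu(\sigma_n(\ga))-\mu(g)$ is bounded independently of $\ga$.

By \eqref{add}, \eqref{close} and the Anosov inequality, Lemma \ref{aval} applies to $g_1,\dots,g_k$ for each $\alpha\in\theta$. The vector $w=\sum\mu(g_j)-\mu(g)$ therefore satisfies $\omega_\alpha(w)\le Ck$ for $\alpha\in\theta$. Also $\omega_\alpha(w)\ge0$ for every $\alpha\in\Pi$. So $w$ is within $Ck$ of $Q_\theta$, after increasing $C$. Using \eqref{close} again, we get
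$$\dist(\mu(g),\K)\le k(N\eta_N+C),\quad\phi_\theta(\mu(g))\ge k(cN-C),\quad\|\mu(g)\|\le CkN.$$
The last two inequalities give discreteness and positivity. Letting $|\ga|\to\infty$, the first two give
\begin{equation}\label{sub}
\dist(v,\K)\le\frac{N\eta_N+C}{cN-C}\,\phi_\theta(v)\quad\text{for all }v\in\L_{\sigma_n}.
\end{equation}
The function $\dist(\cdot,\K)$ is sublinear, and both sides of \eqref{sub} vanish on $-Q_\theta$. By Lemma \ref{hull}, \eqref{sub} therefore holds on $\hull_\theta\L_{\sigma_n}$. As $N$ is arbitrary and $\K$ is closed, every accumulation point lies in $\fa^+\cap\K=\hull_\theta\L_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hullthm}]
Let $\rho$ be the semisimplification of $\id_\Ga$. It is a limit of conjugates of $\id_\Ga$, its image has reductive Zariski closure, and it is $\theta$-Anosov \cite[\S2.5 and Proposition 1.8]{GGKW}. Since $\la$ is continuous and conjugation invariant, $\L_\rho=\L_\Ga^{\Jor}$. Proposition \ref{upper}, applied to these conjugates, gives $\hull_\theta\L_\Ga\subset\hull_\theta\L_\Ga^{\Jor}$. The reverse inclusion is clear.

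An accumulation point $\D$ of $\hull_\theta\L_{\sigma_n}$ is a limit of $\theta$-stable cones, so it is $\theta$-stable. It contains $\L_\Ga^{\Jor}$ by Proposition \ref{lower}, and hence contains $\hull_\theta\L_\Ga^{\Jor}$ by Lemma \ref{hull}. With Proposition \ref{upper}, this gives $\D=\hull_\theta\L_\Ga$. The bounds on $\L$ follow from the same two propositions. If $\L_\Ga^{\Jor}$ is $\theta$-convex, both bounds equal $\L_\Ga$.
\end{proof}

\section{Limit cones of open semigroups}\label{semi}

Let $P=MAN^+$ be the minimal parabolic subgroup given by $\fa^+$, where $A=\exp\fa$ and $M=Z_K(\fa)$. Points of $G/P$ are called flags. Let $e^\pm$ be the flags with stabilizers $MAN^\pm$. A pair of flags is \emph{transverse} if it lies in the open orbit $G(e^+,e^-)$. The flags transverse to $e^\pm$ form the dense set $N^\pm e^\mp$. A loxodromic element has the form $b=ym\exp(\la(b))y^{-1}$ with $m\in M$, and its attracting and repelling flags are $b^\pm=ye^\pm$.

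Fix $\alpha\in\Pi$, and let $L$ be the identity component of the centralizer of $\ker\alpha$. We have $N^\pm=U^\pm(N^\pm\cap L)$, where $U^\pm$ is generated by the root groups of $N^\pm$ for the roots not proportional to $\alpha$. The group $L$ normalizes $U^\pm$, so $U^\pm$ fixes $Le^\pm$ pointwise. Let $\fa_\alpha^\circ$ be the relative interior of $\fa^+\cap\ker\alpha$. For $H\in\fa_\alpha^\circ$, $u\in U^-$ and $l\in L$,
\begin{equation}\label{contract}
\exp(jH)\,ul\,e^+\to le^+\quad\text{as }j\to\infty .
\end{equation}
There is a homomorphism $\SL(2,\R)\to L$ sending $\SO(2)$ into $K$, whose differential sends $\operatorname{diag}(1,-1)$ to $\alpha^\vee$ and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to a vector $X$ of the root space $\fg_\alpha$. Let $s\in L$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It acts on $\fa$ as the reflection in $\ker\alpha$. We call an ordered pair of flags \emph{$\alpha$-tangent} if it lies in $G(se^+,e^-)$.

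\begin{lemma}\label{fold}
Let $S\subset G$ be a subsemigroup. If $b,h\in S$, the element $b$ is loxodromic and $(hb^+,b^-)$ is $\alpha$-tangent, then $\pi_\alpha\la(b)\in\L_S$.
\end{lemma}

\begin{proof}
After conjugation, $b=m\exp v$ with $m\in M$ and $v=\la(b)$. The hypothesis then says that $h=nsp$ with $n\in N^-$ and $p\in P$. In
$$b^jhb^j=(b^jnb^{-j})(b^jsb^j)(b^{-j}pb^j),$$
the outer factors stay bounded as $j\to\infty$, and the middle one lies in $K\exp(2j\pi_\alpha v)K$. So $\mu(b^jhb^j)=2j\pi_\alpha v+O(1)$.
\end{proof}

The following proposition is closely related to the theory of the parabolic type of open semigroups, due to San Martin and Tonelli \cite{ST}. The approximation of unipotent elements by elliptic ones is borrowed from that theory.

\begin{prop}\label{open}
Let $S\subset G$ be an open subsemigroup containing an element $g$ with $\alpha(\la(g))=0$. Then $\pi_\alpha\L_S\subset\L_S$.
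\end{prop}

\begin{proof}
Write $g=g_eg_hg_u$ as a commuting product of elliptic, hyperbolic and unipotent elements. Conjugating $S$, we may assume that $g_h=\exp\la(g)$. The centralizer of $g_eg_h$ is reductive. By the Jacobson--Morozov theorem, $g_u$ is a limit of elliptic elements of this centralizer. So $S$ contains $g'g_h$ for some elliptic $g'$ commuting with $g_h$. Torsion elements are dense in the compact abelian Lie group $\overline{\langle g'\rangle}$, so we may take $g'$ of finite order. Thus $S$ contains a positive power of $g_h$. Being open, it contains $\exp H$ for some $H\in\fa_\alpha^\circ$.

It follows that $S\supset\mathcal U\exp H$ for a neighborhood $\mathcal U$ of $e$ in $L$. As $L$ is connected and centralizes $H$,
\begin{equation}\label{levi}
\text{for each $l\in L$, we have $l\exp(jH)\in S$ for all large $j$.}
\end{equation}

Let $b\in S$ be loxodromic. Since $S$ is open, there are $x,y\in S$ with $xb^+$ transverse to $e^-$ and $y^{-1}b^-$ transverse to $e^+$. Write
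$$xb^+=u^-n^-e^+,\qquad y^{-1}b^-=u^+n^+e^-,$$
where $u^\pm\in U^\pm$ and $n^\pm\in N^\pm\cap L$. Put $\zeta=n^+se^+=u^+n^+se^+$. Then $(\zeta,y^{-1}b^-)$ is $\alpha$-tangent. For $l=n^+s(n^-)^{-1}\in L$, \eqref{contract} gives $l\exp(jH)xb^+\to\zeta$. Choose $k_j\to e$ in $G$ with $k_jl\exp(jH)xb^+=\zeta$. By \eqref{levi} and openness,
$$h=(yk_j)\,(l\exp(jH))\,x$$
belongs to $S$ for large $j$, and $(hb^+,b^-)=(y\zeta,b^-)$ is $\alpha$-tangent. Lemma \ref{fold} gives $\pi_\alpha\la(b)\in\L_S$. By Theorem \ref{benoist}, the rays through such vectors $\la(b)$ are dense in $\L_S$.
\end{proof}

\section{The convex hull is attained}

In this section we prove Theorem \ref{attain}, and deduce Theorem \ref{main} and Corollary \ref{sharp}. Let $\Ga$ be as in Theorem \ref{attain}.

We may replace $\Ga$ by a finite-index subgroup $\Ga_0$. This preserves $\L_\Ga$, $\theta_\Ga$ and Zariski density. Moreover, virtual deformations converging to $\id_{\Ga_0}$ also converge to $\id_\Ga$: extend $f_n$ by $f_n(xy)=f_n(x)y$, for $x\in\Ga_0$ and $y$ in a fixed set of coset representatives.

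We thus assume that $\Ga$ is free or is a closed orientable surface group. Fix an orientation-preserving action of $\Ga$ on the hyperbolic plane $\HH^2$, as a Schottky group or as a cocompact Fuchsian group. Let $\Lambda\subset\partial\HH^2$ be its limit set. This action is auxiliary and is unrelated to the embedding of $\Ga$ in $G$.

\subsection*{Gates}
In the free case, a \emph{line} is a $\Ga$-translate of a side of a fixed Schottky fundamental domain. In the surface case, it is the axis of a non-trivial element of $\Ga$. Lines are co-oriented, so each has a back and a front half-plane. The orbit of a line $\ell$ is locally finite. Its stabilizer $\Ga_\ell$ is trivial or infinite cyclic, and preserves the co-orientation. Write $\ell<\ell'$ if the back of $\ell$ and the front of $\ell'$ have disjoint closures in $\HH^2\cup\partial\HH^2$.

A \emph{gate} is a sequence of lines $q=(\ell_1<\dots<\ell_m)$ such that the multiplication map
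$$Z_G(\Ga_{\ell_1})\times\dots\times Z_G(\Ga_{\ell_m})\to G$$
is a submersion at $(e,\dots,e)$. We write $q<q'$ if all lines of $q$ precede all lines of $q'$. An oriented geodesic \emph{passes through} $q$ if it crosses each $\ell_j$ from back to front.

\begin{lemma}\label{gate}
Every oriented geodesic with endpoints in $\Lambda$ passes through a gate.
\end{lemma}

\begin{proof}
In the free case, the geodesic crosses a line, and a single line is a gate.

In the surface case, define $\nu:G\to\fg$ by
$$\tr(\ad\nu(g)\ad Y)=\tr(\Ad(g)\ad Y)\quad\text{for all }Y\in\fg.$$
This polynomial map is conjugation equivariant, so $\nu(g)$ is fixed by the centralizer of $g$. Its differential at $e$ is the identity, so the image under $\nu$ of any Zariski dense set spans $\fg$.

Let $I,J\subset\partial\HH^2$ be disjoint closed arcs with non-empty interiors. The elements $c\in\Ga$ with $c(\partial\HH^2-J)\subset I$ form a semigroup $\Sigma$, and their axes join $J$ to $I$. Take $c_0\in\Ga$ with attracting point in $\inte I$ and repelling point in $\inte J$. No element of $\Ga$ maps one of these points to the other. So for each $\ga\in\Ga$, both $c_0^n$ and $c_0^n\ga c_0^n$ lie in $\Sigma$ for large $n$. Hence $\Sigma$ generates $\Ga$. The Zariski closure of a semigroup is a group, so $\Sigma$ is Zariski dense and $\nu(\Sigma)$ spans $\fg$.

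Now take $I$ and $J$ on opposite sides of the given geodesic, closer and closer to its forward endpoint. We obtain successively $c_1,\dots,c_m\in\Ga$ whose axes $\ell_1<\dots<\ell_m$ cross the geodesic, and such that the vectors $\nu(c_j)$ form a basis of $\fg$. Since $\Ga_{\ell_j}$ centralizes $c_j$, the vector $\nu(c_j)$ lies in the Lie algebra of $Z_G(\Ga_{\ell_j})$. These axes therefore form a gate.
\end{proof}

\subsection*{A semigroup of perturbed holonomies}
Let $\Omega$ be the set of unit vectors tangent to geodesics with endpoints in $\Lambda$. The group $\Ga$ acts cocompactly on $\Omega$, and passing through a gate is an open condition. We can therefore fix finitely many \emph{model gates} $q_0,q_1,\dots$ and compact sets $\Omega_0,\Omega_1,\dots$ with non-empty interior in $\Omega$, such that the $\Ga$-translates of the $\Omega_i$ cover $\Omega$, and every geodesic tangent to $\Omega_i$ passes through $q_i$.

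By compactness, these crossings occur within bounded time and at angles bounded away from $0$ and $\pi$. Hence there is $R>0$ with the following property: if a geodesic is tangent to $x\Omega_i$ at time $t$ and to $x'\Omega_{i'}$ at time $t'\ge t+R$, where $x,x'\in\Ga$, then $xq_i<x'q_{i'}$. Choose $R'$ such that $|x^{-1}x'|\le R'$ whenever, in addition, $t'\le t+2R$.

A \emph{chain of length} $k\ge1$ is a sequence $(x_j,i_j)_{1\le j\le k+1}$, with $x_j\in\Ga$, such that
$$x_1=e,\quad i_1=i_{k+1}=0,\quad x_jq_{i_j}<x_{j+1}q_{i_{j+1}},\quad|x_j^{-1}x_{j+1}|\le R'.$$
Its \emph{period} is $\ga=x_{k+1}$. Let $B_\delta\subset G$ be the open $\delta$-ball about $e$. Define $S_\delta$ to be the set of all elements
\begin{equation}\label{hol}
h=u_1(x_1^{-1}x_2)\cdots u_k(x_k^{-1}x_{k+1})=(x_1u_1x_1^{-1})\cdots(x_ku_kx_k^{-1})\,\ga,
\end{equation}
where the chain is arbitrary and $u_j\in B_\delta$. Two chains can be concatenated, after translating the second by the period of the first. So $S_\delta$ is an open subsemigroup of $G$, and it contains all periods.

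\begin{lemma}\label{period}
Let $\ga_n\in\Ga$ with $|\ga_n|\to\infty$. After passing to a subsequence, there are $x,y\in\Ga$ such that each $x\ga_ny$ is the period of a chain.
\end{lemma}

\begin{proof}
Fix $o\in\HH^2$. We may assume that $\ga_no\to\xi$ and $\ga_n^{-1}o\to\xi'$, with $\xi,\xi'\in\Lambda$. As $\Ga$ acts minimally on $\Lambda$, there are $x,y\in\Ga$ such that $y^{-1}\xi'$ and $x\xi$ are the backward and forward endpoints of a geodesic tangent to the interior of $\Omega_0$. The axes of $x\ga_ny$ converge to this geodesic, and the translation lengths tend to infinity. For large $n$, take a fundamental segment of the axis starting in $\Omega_0$, and divide it into pieces with lengths in $[R,2R]$. At each division point, choose a set $x_j\Omega_{i_j}$ containing the tangent vector, using $\Omega_0$ and $x\ga_ny\Omega_0$ at the two ends. This gives a chain.
\end{proof}

\begin{lemma}\label{shift}
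Let $h\in S_{\delta/2}$ be loxodromic and arise from a chain of length $k$. If $w\in\fa^+$ and $\|w-\la(h)\|<k\delta/2$, then $w\in\la(S_\delta)$.
\end{lemma}

\begin{proof}
Write $h=ym\exp(\la(h))y^{-1}$ with $m\in M$, and put $Z=(w-\la(h))/k$. Let $g_j$ be the initial part, ending with $u_j$, of the first product in \eqref{hol}. By the Iwasawa decomposition, $y^{-1}g_j=p_jk_j$ with $p_j\in N^+A$ and $k_j\in K$. Set $u_j'=k_j^{-1}\exp(Z)k_j\in B_{\delta/2}$. Then $g_ju_j'g_j^{-1}\in yN^+\exp(Z)y^{-1}$. Replacing each $u_j$ by $u_ju_j'\in B_\delta$ turns $h$ into
$$(g_1u_1'g_1^{-1})\cdots(g_ku_k'g_k^{-1})\,h\ \in\ yN^+m\exp(w)y^{-1}.$$
This element of $S_\delta$ has Jordan projection $w$.
\end{proof}

\begin{prop}\label{rays}
For every $\delta>0$, each ray of $\hL_\Ga$ contains a non-zero vector of $\la(S_\delta)$.
\end{prop}

\begin{proof}
By Lemma \ref{period} and \eqref{lip}, $\L_\Ga\subset\L_{S_\delta}$. Let $\alpha\in\Pi-\theta_\Ga$. There are $\ga_n\in\Ga$ with $|\ga_n|\to\infty$ and $\alpha(\mu(\ga_n))=o(|\ga_n|)$. Apply Lemma \ref{period}, and then Theorem \ref{benoist} to the semigroup $S_{\delta/2}$. We obtain loxodromic elements $h_n\in x\ga_ny\,S_{\delta/2}$ with $\la(h_n)-\mu(\ga_n)$ bounded. They arise from chains of lengths $k_n\ge|x\ga_ny|/R'$. Hence
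$$\|\pi_\alpha\la(h_n)-\la(h_n)\|=o(k_n).$$
By Lemma \ref{shift}, $\la(S_\delta)$ meets $\ker\alpha$. Proposition \ref{open} and Theorem \ref{benoist} now show that $\L_{S_\delta}$ is a $\theta_\Ga$-stable cone with non-empty interior. By Lemmas \ref{stable} and \ref{hull}, it contains $\hL_\Ga$.

The same holds with $\delta/2$ in place of $\delta$. A unit vector $v\in\hL_\Ga$ is therefore a limit of vectors $\la(h)/\|\la(h)\|$ with $h\in S_{\delta/2}$ loxodromic. By \eqref{hol}, $\|\la(h)\|$ is at most a constant times the length of the chain. So Lemma \ref{shift} applies to $w=\|\la(h)\|v$ once the approximation is close enough.
\end{proof}

\subsection*{Bending in a finite cover}
Finitely generated subgroups of $\Ga$ are closed in the profinite topology (\cite{Ha}, \cite{Sc}). Minasyan \cite[Theorem 1.1]{Mi} proved that if all quasiconvex subgroups of a hyperbolic group are closed in this topology, then so are all finite products of quasiconvex subgroups. Consequently:
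\begin{itemize}
\item[(S)] If $E\subset\Ga-\{e\}$ is a finite union of translates of finite products of cyclic subgroups, then some finite-index normal subgroup of $\Ga$ is disjoint from $E$.
\end{itemize}
We combine (S) with the bending construction of Thurston and Johnson--Millson \cite{JM}.

\begin{prop}\label{bend}
Fix a finite generating set of $\Ga$. For every $\e>0$ there is $\delta>0$ with the following property. For any finite family $(h_i)$ in $S_\delta$, there are a virtual deformation $\sigma$ and a $\sigma$-equivariant map $f:\Ga\to G$ such that:
\begin{enumerate}
\item $d(f(x)^{-1}f(xt),t)<\e$ for all $x\in\Ga$ and all generators $t$;
\item the image of $\sigma$ contains a conjugate of a positive power of each $h_i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: weights.} Let $h$ be as in \eqref{hol}. By the definition of a gate, for small $\delta$ we can write $u_j$ as an ordered product of elements $z\in Z_G(\Ga_\ell)\cap B_{\delta'}$, one for each line $\ell$ of $q_{i_j}$. Here $\delta'$ depends only on $\delta$ and tends to $0$ with it. Give the line $x_j\ell$ the \emph{weight} $x_jzx_j^{-1}$, for $1\le j\le k$. Then $h\ga^{-1}$ is the ordered product of all the weights.

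The $\langle\ga\rangle$-translates of the weighted lines form an increasing bi-infinite sequence, and the axis of $\ga$ crosses all of them. Consider the union of this axis and these translates. Its closure meets $\partial\HH^2$ in a countable set, and so misses a point of $\Lambda$. Pairs of fixed points are dense in $\Lambda\times\Lambda$, so a suitable element of $\Ga$ moves this union into any given neighborhood of any point of $\Lambda$.

Do this for each $h_i$, translating the lines and conjugating the weights, the period and $h_i$. We may then assume that the unions belonging to different $i$ are disjoint. Let $\ga_i$ be the periods and $A_i$ their axes. List all the weighted lines as $\ell_p$, with weights $z_p$. Let $i(p)$ be the index of the chain containing $\ell_p$, and put $D_p=\langle\ga_{i(p)}\rangle$.

\smallskip
\emph{Step 2: the cover.} We claim that there is a finite-index normal subgroup $\Ga'$ of $\Ga$ such that, for all $g\in\Ga'D_p$ and $g'\in\Ga'D_{p'}$:
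\begin{itemize}
\item[(i)] if $g\ell_p$ meets $g'\ell_{p'}$, then $p=p'$ and $g'^{-1}g\in\Ga_{\ell_p}$;
\item[(ii)] if $g\ell_p$ meets $A_i$, then $i=i(p)$ and $g\in D_p\Ga_{\ell_p}$.
\end{itemize}
Let $E_{p,p'}$ be the set of $x\in\Ga$ such that $x\ell_p$ meets $\ell_{p'}$, with $\Ga_{\ell_p}$ removed if $p=p'$. It is a finite union of double cosets $\Ga_{\ell_{p'}}x\Ga_{\ell_p}$. Indeed, in the free case distinct lines are disjoint, and in the surface case $\Ga_{\ell_{p'}}$ acts cocompactly on $\ell_{p'}$. Similarly, let $E'_{p,i}$ be the set of $x\in\Ga$ such that $x\ell_p$ meets $A_i$, with $D_p\Ga_{\ell_p}$ removed if $i=i(p)$. It is a finite union of double cosets $\langle\ga_i\rangle x\Ga_{\ell_p}$.

Conditions (i) and (ii) say that $\Ga'$ misses all the sets $D_{p'}E_{p,p'}D_p$ and $E'_{p,i}D_p$. By the disjointness arranged in Step 1, none of these sets contains $e$. The claim follows from (S).

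\smallskip
\emph{Step 3: bending.} Let $\mathcal M$ be the family of lines $g\ell_p$ with $g\in\Ga'D_p$, and give $g\ell_p$ the weight $gz_pg^{-1}$. By (i), these lines are pairwise disjoint, and their co-orientations and weights are well defined. The family is locally finite and $\Ga'$-invariant.

For $y,y'\in\HH^2$ outside $\mathcal M$, let $b(y,y')\in G$ be the ordered product of the weights of the lines separating $y$ from $y'$, where a weight is inverted if its line is crossed from front to back. Disjointness gives $b(y,y')b(y',y'')=b(y,y'')$. Also $b(gy,gy')=gb(y,y')g^{-1}$ for $g\in\Ga'$. Let $o$ be a point, chosen once and for all, lying on no $\Ga$-translate of a line of a model gate. Define
$$f(x)=b(o,xo)\,x\quad(x\in\Ga),\qquad\sigma=f|_{\Ga'}.$$
The two identities show that $f(gx)=\sigma(g)f(x)$ for $g\in\Ga'$. In particular, $\sigma$ is a homomorphism.

For a generator $t$, we have $f(x)^{-1}f(xt)=x^{-1}b(xo,xto)x\cdot t$. The element $x^{-1}b(xo,xto)x$ is a product of factors $gz^{\pm1}g^{-1}$. Here $z\in Z_G(\Ga_\ell)\cap B_{\delta'}$, the line $\ell$ belongs to a model gate, and the $g\ell$ are distinct lines separating $o$ from $to$. Only finitely many translates of model lines separate these two points, and $gzg^{-1}$ depends on $g$ only through $g\Ga_\ell$. So the number of factors is bounded, and $g$ may be taken in a fixed finite set. This proves (1) for $\delta$ small, independently of the family $(h_i)$.

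Finally, choose $n\ge1$ with $\ga_i^n\in\Ga'$, and take $y\in A_i$ just behind the first line of the $i$-th chain. Then $\sigma(\ga_i^n)$ is conjugate to $b(y,\ga_i^ny)\ga_i^n$. By (ii), the only lines of $\mathcal M$ meeting $A_i$ are the $\langle\ga_i\rangle$-translates of the lines of that chain. Hence $b(y,\ga_i^ny)\ga_i^n=(b(y,\ga_iy)\ga_i)^n=h_i^n$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{attain}]
Let $\delta_n$ be given by Proposition \ref{bend} for $\e=1/n$. Choose finitely many rays of $\hL_\Ga$, one of which contains $v$, whose unit vectors are $1/n$-dense among the unit vectors of $\hL_\Ga$. By Proposition \ref{rays}, each is spanned by the Jordan projection of an element of $S_{\delta_n}$. Proposition \ref{bend} gives virtual deformations $\sigma_n\to\id_\Ga$ such that $\L_{\sigma_n}$ contains these rays. So every accumulation point of $\L_{\sigma_n}$ contains $\hL_\Ga$. The reverse inclusion is trivial if $\theta_\Ga=\emptyset$, and follows from Theorem \ref{hullthm} otherwise.
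\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since the Zariski closure is reductive, $\L_\Ga=\L_\Ga^{\Jor}$. Thus (a) implies (b), by Theorem \ref{hullthm} in the Anosov case and by Proposition \ref{lower} when $\L_\Ga=\fa^+$. Conversely, (b) and Theorem \ref{attain} give $\L_\Ga=\hL_\Ga$. If $\theta_\Ga=\emptyset$, this says that $\L_\Ga=\fa^+$. Otherwise $\Ga$ is $\theta_\Ga$-Anosov, and it is $\theta_\Ga$-convex by Lemma \ref{hull}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Proposition \ref{upper} shows that (2) implies (1). As $H$ is non-compact, $\L_H\neq\{0\}$. So if (2) fails, there is a non-zero $v\in\hL_\Ga\cap\L_H$. Theorem \ref{attain}, applied to $v$, shows that (1) fails.
\end{proof}

\section{Failure of continuity in rank at least three}

In this section we prove Theorem \ref{class}. In view of \cite[Corollary 1.2]{DO}, we assume that $\rank_\R G\ge3$ and that there is a root $\alpha\in\Pi-\theta$. We construct a Zariski dense $\theta$-Anosov free subgroup at which the limit cone is discontinuous. The notation is that of section \ref{semi}.

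\subsection*{The cone}
Fix $H\in\fa_\alpha^\circ$. Those of the vectors $H,\ii(H)$ which lie in $\ker\alpha$ generate a closed convex cone contained in $\fa_\alpha^\circ\cup\{0\}$. The latter set is not closed, since $\dim\ker\alpha\ge2$. So there is $u\in\fa_\alpha^\circ$ outside this cone. For small $t>0$, the vector $v=u+t\alpha^\vee$ lies in $\inte\fa^+$. Let $\C$ be the convex cone generated by $H,\ii(H),v,\ii(v)$. Then
\begin{equation}\label{miss}
\pi_\alpha v=u\notin\C,\qquad\text{and }\beta>0\text{ on }\C-\{0\}\text{ for all }\beta\in\theta .
\end{equation}

\subsection*{The generators}
Let $a=\exp(H+X)$. The singular value decomposition of $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ gives
$$a^n=k_n\exp(nH+t_n\alpha^\vee)k_n',\qquad t_n\sim\log n,\quad k_n\to e,\quad k_n'\to s^{-1},$$
with $k_n,k_n'\in K$. For large $n$ this is a Cartan decomposition. Accordingly, we set $a^+=e^+$ and $a^-=se^-$.

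Put $\zeta=\exp(X)se^+$. It is transverse to $a^-$, because $\exp X$ fixes $a^-$. It is also transverse to $e^-$, because $\exp(X)s\in N^-P$, as one checks in $\SL(2,\R)$. If one entry of an $\alpha$-tangent pair is fixed, then the other entry ranges over a Bruhat cell for the stabilizer of the fixed flag. The closure of such a cell contains the fixed flag. We use this twice.

First, choose $b^+$ near $e^-$ with $(b^+,e^-)$ $\alpha$-tangent. Being near $e^-$, it is transverse to $a^+$ and to $\zeta$. It lies in $N^-se^+=U^-se^+$, so it is transverse to $a^-$, and by \eqref{contract}
\begin{equation}\label{blim}
\exp(jH)b^+\to se^+ .
\end{equation}
Second, choose $b^-$ near $\zeta$ with $(\zeta,b^-)$ $\alpha$-tangent. Being near $\zeta$, it is transverse to $b^+$ and to $a^-$. It lies in $\exp(X)sPs^{-1}e^-=\exp(X)U^+e^-$, so it is transverse to $a^+$.

Write $(b^+,b^-)=y(e^+,e^-)$, and let $b=ym\exp(v)y^{-1}$, where $m$ generates a dense subgroup of a maximal torus $T$ of $M$. For every $N\ge1$, the Lie algebra of the Zariski closure of $\langle b^N\rangle$ contains $\mathfrak h=\Ad(y)(\R v+\operatorname{Lie}T)$. This subspace lies in no proper ideal of $\fg$. Set $c_0=a$ and $c_1=b$. Choosing $y_2,\dots,y_r$ successively in suitable dense open subsets of $G$, we get elements $c_i=y_iby_i^{-1}$ such that $\sum\Ad(y_i)\mathfrak h=\fg$, and such that $c_i^\pm$ is transverse to $c_j^\pm$ for all signs and all $0\le i<j\le r$. For every $N\geq 1$, the group
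$$\Ga=\langle c_0^N,\dots,c_r^N\rangle$$
is then Zariski dense.

\begin{lemma}\label{schottky}
For large $N$, the group $\Ga$ is free on these generators, is $\theta$-Anosov, and satisfies $\pi_\alpha v\notin\L_\Ga$.
\end{lemma}

\begin{proof}
Let $c=c_i^{\pm1}$, where inversion exchanges the two flags. Then $\mu(c^n)=n\la(c)+O(\log n)$, and $\beta(\mu(c^n))\to\infty$ for every $\beta\in\Pi$. The operators $\tau_\beta(c^n)/\|\tau_\beta(c^n)\|$ accumulate only at rank one operators whose image is the highest weight line attached to $c^+$ and whose kernel is the hyperplane attached to $c^-$. By transversality, a product of two such limits for different indices $i$ is non-zero.

So for large $N$, Lemma \ref{aval} applies to the syllables of any reduced word $\ga=\prod_jc_{i_j}^{Nn_j}$, for all $\beta\in\Pi$ and with $D$ independent of $N$. This gives
$$\Bigl\|\mu(\ga)-\sum_j\la(c_{i_j}^{Nn_j})\Bigr\|\le C(\log N)\sum_j|n_j| .$$
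The sum of Jordan projections lies in $\C$. By \eqref{miss}, each $\beta\in\theta$ is at least $C^{-1}N\sum|n_j|$ on it. For large $N$ we conclude that $\Ga$ is free and $\theta$-Anosov, and that $\L_\Ga$ lies in any prescribed conical neighborhood of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Fix $N$ as in Lemma \ref{schottky}. In the image of $\mathfrak{sl}(2,\R)$, choose elliptic elements $X_n\to X$ such that $\exp(NX_n)$ generates a dense subgroup of the circle $\exp(\R X_n)$. Choose integers $m_n\to\infty$ with $d(\exp(m_nNX_n),\exp X_n)\to0$. Put $a_n=\exp(N(H+X_n))$, so that $a_n\to a^N$. By \eqref{blim},
$$a_n^{m_n}b^+=\exp(m_nNX_n)\exp(m_nNH)b^+\longrightarrow\exp(X)se^+=\zeta .$$
Hence there are flags $\eta_n\to b^-$ with $(a_n^{m_n}b^+,\eta_n)$ $\alpha$-tangent. The orbit of the transverse pair $(b^+,b^-)$ is open, so there are $g_n\to e$ with $g_n(b^+,b^-)=(b^+,\eta_n)$.

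Define $\sigma_n\in\Hom(\Ga,G)$ by $\sigma_n(a^N)=a_n$ and $\sigma_n(b^N)=g_nb^Ng_n^{-1}$, leaving the other generators unchanged. Then $\sigma_n\to\id_\Ga$. Lemma \ref{fold}, applied to $\sigma_n(b^N)$ and $h=a_n^{m_n}$, gives $\pi_\alpha v\in\L_{\sigma_n}$ for all large $n$. Since $\pi_\alpha v\notin\L_\Ga$, the limit cone is discontinuous at $\id_\Ga$.
\end{proof}

\section{The hypotheses of the criterion: two examples}

In this section $F$ is the free group on $a,b$. We write $|\ga|_a$ and $|\ga|_b$ for the numbers of letters $a^{\pm1}$ and $b^{\pm1}$ in the reduced word $\ga$.

\subsection*{Finite-index subgroups are needed}

\begin{prop}\label{robust}
Let $G=\SO^\circ(6,3)$. There is a non-empty open set $\mathcal O\subset\Hom(F,G)$ of faithful Anosov representations on which $\sigma\mapsto\L_\sigma$ is continuous, although no group $\sigma(F)$ with $\sigma\in\mathcal O$ satisfies condition {\rm(a)} of Theorem \ref{main}.
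\end{prop}

Being open, $\mathcal O$ contains representations with Zariski dense image.

\begin{proof}
Here $\fa^+=\{x_1\ge x_2\ge x_3\ge0\}$, the simple roots are $\alpha_1=x_1-x_2$, $\alpha_2=x_2-x_3$, $\alpha_3=x_3$, and $\ii$ is trivial. The Tits representations are $\tau_j=\wedge^j\R^9$. Put $H=(2,1,0)$ and $v=(3,2,1)$. Decompose $\R^9=E^+\oplus E^0\oplus E^-$ according to the signs of the eigenvalues of $H$. The planes $E^\pm$ are isotropic, and $E^0$ has signature $(4,1)$. Let $T=\SO(2)\times\SO(2)<\SO(E^0)$.

Let $A_j^\pm$ be the spectral projections of $\tau_j(\exp H)$ for its largest and smallest eigenvalues. For a conjugate $b_0$ of $\exp v$, define rank one projections $B_j^\pm$ in the same way. We claim that $b_0$ can be chosen so that
\begin{equation}\label{generic}
B_j^\pm\,\tau_j(t)\,A_j^\pm\,B_j^\pm\ne0\quad\text{for all $j$, all $t\in T$ and all choices of the three signs.}
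\end{equation}
For $j=1,2$, the projections $A_j^\pm$ have rank one and $T$ fixes their images. So \eqref{generic} holds as soon as both flags $b_0^\pm$ are transverse to both $e^\pm$.

For an isotropic $3$-plane $W$, write $A_3^\pm(\wedge^3W)=\wedge^2E^\pm\wedge z^\pm(W)$, with $z^\pm(W)\in E^0$ defined up to scale. For $j=3$, condition \eqref{generic} says that $\langle tz^+(W),z^-(W')\rangle\neq0$ for all $t\in T$, whenever $W$ and $W'$ are among the $3$-planes of the flags $b_0^\pm$. This condition is open in $(W,W')$. It is therefore enough to satisfy it for a single plane $W=W'$, and then to take $b_0^\pm$ generic near a flag containing $W$.

The torus $T$ is not transitive on the $3$-sphere of isotropic lines of $E^0$. Choose isotropic $z,z'\in E^0$ spanning lines in different $T$-orbits. Distinct isotropic lines of $E^0$ are never orthogonal, so $\langle tz,z'\rangle\ne0$ for all $t\in T$. Normalize so that $\langle z,z'\rangle=-1$. Let $w\in E^0$ be a unit vector orthogonal to $z$ and $z'$, and let $(f_1^\pm,f_2^\pm)$ be dual bases of $E^\pm$. The plane
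$$W=\operatorname{span}\bigl(z+f_1^-,\ z'+f_1^+,\ f_2^+-f_2^-+\sqrt2\,w\bigr)$$
is isotropic, with $z^+(W)=z$ and $z^-(W)=z'$. This proves the claim.

Take $t_0\in T$ with five distinct complex eigenvalues on $E^0$. Let $N$ be large, and let $\mathcal O$ be a small neighborhood of the representation $a\mapsto\exp(NH)t_0$, $b\mapsto b_0^N$. The element $\exp(NH)t_0$ is regular, and its centralizer has identity component $\exp(\ker\alpha_3)T$. So for $\sigma\in\mathcal O$, an element near $e$ conjugates $\sigma(a)$ into this subgroup. In particular $\alpha_3(\la(\sigma(a)))=0$. Moreover, for all $m,n\neq0$, the operators $\tau_j\sigma(a^m)$ and $\tau_j\sigma(b^n)$, divided by their spectral radii, are uniformly close to operators $\tau_j(t)A_j^\pm$ and $B_j^\pm$ respectively.

Call $a^mb^n$, with $m,n\neq0$, a \emph{block}. By \eqref{generic} and the compactness of $T$, Lemma \ref{aval} applies, for all three roots, to the images of any sequence of blocks. So if $\ga_1,\dots,\ga_r$ are products of blocks, then
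\begin{equation}\label{blocks}
\begin{gathered}
\Bigl\|\mu(\sigma(\ga_1\cdots\ga_r))-\sum\mu(\sigma(\ga_i))\Bigr\|\le Cr,\\
\bigl\|\mu(\sigma(a^mb^n))-|m|\la(\sigma(a))-|n|\la(\sigma(b))\bigr\|\le C,
\end{gathered}
\end{equation}
with $C$ independent of $N$ and of $\sigma\in\mathcal O$. Every element of $F$ becomes a product of blocks after adding at most one letter at each end. For large $N$, it follows that $\sigma$ is faithful and $\{\alpha_1,\alpha_2\}$-Anosov, and that $\L_\sigma$ is close to the convex cone generated by $H$ and $v$. That cone does not contain $\pi_{\alpha_3}v=(3,2,0)$. Hence $\pi_{\alpha_3}\la(\sigma(b))\notin\L_\sigma$. Since $\alpha_3\notin\theta_{\sigma(F)}$, condition (a) fails.

It remains to prove continuity. Fix $\sigma\in\mathcal O$ and $k\ge1$. Cut a product of blocks $\ga$ as $p_1q_1\cdots p_rq_rp_{r+1}$, where each $q_i$ is a block, each $p_i$ is a possibly empty product of blocks, $|p_i|<k$ and $|p_iq_i|\ge k$. Then $r\le|\ga|/k$. If $\sigma'$ is close enough to $\sigma$, depending only on $k$, then
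$$\|\mu(\sigma'(p_i))-\mu(\sigma(p_i))\|\le1,\qquad\|\mu(\sigma'(q_i))-\mu(\sigma(q_i))\|\le|q_i|/k+2C.$$
By \eqref{blocks}, $\|\mu(\sigma'(\ga))-\mu(\sigma(\ga))\|\le C'(|\ga|/k+1)$ with $C'$ independent of $k$. Since $\|\mu(\sigma(\ga))\|$ grows linearly in $|\ga|$ and $k$ is arbitrary, $\L_{\sigma'}\to\L_\sigma$ as $\sigma'\to\sigma$.
\end{proof}

\subsection*{Reductivity is needed}

\begin{prop}\label{nonred}
There is a $\theta$-Anosov, $\theta$-convex free subgroup $\Ga$ of $G=\SL(2,\R)^3$ such that $\sigma\mapsto\L_\sigma$ is not continuous at $\id_\Ga\in\Hom(\Ga,G)$.
\end{prop}

\begin{proof}
Use the logarithms $(x_0,x_1,x_2)$ of the three norms as coordinates for $\mu$, and let $\theta$ consist of the root of the first factor. Let $g=\operatorname{diag}(e^R,e^{-R})$ with $R$ large, and let $g'$ be its conjugate by the rotation of angle $\pi/4$. For $\e\ge0$, define $\sigma_\e:F\to G$ by
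$$\sigma_\e(a)=(g,g,g),\qquad\sigma_\e(b)=\left(g',\begin{pmatrix}1&1\\\e&1+\e\end{pmatrix},\begin{pmatrix}1&\e\\1&1+\e\end{pmatrix}\right).$$
For $\e>0$, the last two components of $\sigma_\e$ are conjugate by a diagonal matrix. Hence $\L_{\sigma_\e}\subset\{x_1=x_2\}$.

Write $\mu(\sigma_0(\ga))=(x_0,x_1,x_2)$. If $\ga$ has $k$ syllables, Lemma \ref{aval} gives $x_0\ge R|\ga|-Ck$ with $C$ independent of $R$. We have $k\le|\ga|$ and $k\le2|\ga|_b+1$. So for $R\ge2C$, the representation $\sigma_0$ is faithful and $\theta$-Anosov, and $x_0\ge R|\ga|_a-C$. The other two components are triangular, so $x_1,x_2\le R|\ga|_a+\log(2+|\ga|)$. Thus $\L_{\sigma_0}$ lies in
$$\C=\{0\le x_1\le x_0,\ 0\le x_2\le x_0\}.$$
For positive integers $n,p,q,r$ and $\ga=b^na^pba^{-p-q-r}ba^q$, Lemma \ref{aval} and a multiplication of triangular matrices give
$$\mu(\sigma_0(\ga))=R\,(n+2p+2q+r,\ 2p+r,\ 2q+r)+O(1+\log n).$$
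Hence $\L_{\sigma_0}=\C$. The set $\W_\theta\C$ is the cone over a square, so $\Ga=\sigma_0(F)$ is $\theta$-convex. As $\C\not\subset\{x_1=x_2\}$, the cones $\L_{\sigma_\e}$ do not converge to $\L_\Ga$.
\end{proof}

\end{document}
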